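\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\rd}{\,\mathrm d}

\begin{document}
\title{A short proof of the Bonanno--Schindler limit theorems for Birkhoff sums in infinite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a conservative ergodic map preserving an infinite measure, with $\psi$-mixing return times to a set of finite measure. Under a condition on the tail of the return time, Bonanno and Schindler showed that the Birkhoff sums of a summable observable have a deterministic almost sure growth rate once they are prolonged by the length of the longest excursion. They also found the almost sure growth rate of the ordinary Birkhoff sums for a class of non-summable observables. We give short proofs of both results which do not appeal to the Aaronson--Nakada theorem on trimmed sums. The trimmed law that is needed follows from a second moment bound and one stopping time. Two of the original assumptions turn out to be unnecessary: the rate of mixing, and one of the regularity conditions on the non-summable observable.
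\end{abstract}

\keywords{Infinite ergodic theory; Birkhoff sums; $\psi$-mixing; trimmed sums}

\maketitle

\section{Introduction}

Consider a $\sigma$-finite measure space $(X,\BB,\mu)$, a conservative ergodic map $T:X\to X$ which preserves $\mu$, and the Birkhoff sums
\[
S_Nf(x):=\sum_{j=0}^{N-1} f(T^jx)
\]
of a measurable function $f$. When $\mu(X)=\infty$, Hopf's theorem says that the sums of any two positive summable functions are asymptotically proportional along almost every orbit. By a theorem of Aaronson, their common growth is not that of any deterministic sequence (see \cite[Thms.~2.2.5 and 2.4.2]{Aa}).

Bonanno and Schindler \cite{BS} identified systems in which the dependence on the orbit is caused by a single excursion from a set $E$ of finite measure. If $m(N,E,x)$ is the length of the longest excursion started by time $N$, they proved that $S_{N+m(N,E,x)}f(x)/\alpha(N)$ tends almost surely to $\int f\rd\mu$ for every summable $f$, with an explicit sequence $\alpha(N)$. Their second main result concerns certain non-summable $f\ge0$ whose sum over an excursion of length $n$ is close to $nL(n)$, with $L$ slowly varying. It states that $S_Nf\sim NL(N)$ almost surely. Bounded non-summable observables had been studied before by Lenci and Munday \cite{LM}.

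The proofs in \cite{BS} start from a strong law for \emph{trimmed sums}, that is sums deprived of their largest terms. Such laws are due to Mori \cite{Mo} for independent variables, to Diamond and Vaaler \cite{DV} for continued fraction digits, and to Aaronson and Nakada \cite{AN} for $\psi$-mixing sequences with $\sum\psi(n)/n<\infty$. The last of these is the one imported in \cite{BS}. It had been applied to return times by Aaronson, Kosloff and Weiss \cite{AKW}, and it also underlies the later papers \cite{BS2} and \cite{CS}, always with the same condition on the rate. For trimmed laws under other mixing assumptions see \cite{AL}.

In this paper we prove the main theorems of \cite{BS}, together with the trimmed law that they require, using only textbook results. There are three ingredients.
\begin{enumerate}
\item A second moment bound shows that the probabilities with which the weak law fails at the scales $2^j$ are \emph{square} summable. If we stop at the first failure and start again, a second failure at the same scale has summable probability. So at each large scale there is at most one exceptional term, and this is the trimmed law.
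\item The number of visits to $E$ up to time $N+m(N,E,x)$ is \emph{exactly} the first index at which the trimmed sums of the return times exceed $N$. This gives the result for summable observables with no further estimate.
\item For non-summable observables we trim the unfinished excursion together with the finished ones. One inequality then covers all times $N$, without distinction of cases.
\end{enumerate}

The tools in the first item are classical. Squaring a probability by stopping and restarting is the idea of the inequalities of Kahane and Hoffmann-J{\o}rgensen \cite{HJ}, and for independent summands it is a familiar way to pass from weak to strong laws. The treatment of a $\psi$-mixing sequence by conditioning along arithmetic progressions goes back to Blum, Hanson and Koopmans \cite{BHK}. That the \emph{weak} law needs no rate of mixing was shown by Szewczak \cite{Sz}. The principle that two large terms are too unlikely to occur together is already in \cite{Mo,DV,AN}. From \cite{BS} we keep the overall plan, which is to use Hopf's theorem and to trim both the return times and the induced observable.

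Section \ref{setting} contains the statements, Section \ref{discussion} compares them with those of \cite{BS}, and all proofs are in Section \ref{proofs}. Appendix \ref{svf} recalls the terminology of slow variation.

\section{The setting and main results}\label{setting}

Throughout, $T$ and $\mu$ are as above, $\mu(X)=\infty$, and $E\in\BB$ has measure $1$. We write $\varphi_E(x):=\min\{k\ge1: T^kx\in E\}$ for the \emph{first return time} and $T_E(x):=T^{\varphi_E(x)}(x)$ for the \emph{induced map}, which is ergodic and preserves the probability $\mu|_E$. The subsets of $E$ on which $\varphi_E=n$, $\varphi_E>n$ and $\varphi_E\ge n$ are denoted by $A_n$, $A_{>n}$ and $A_{\ge n}$. The \emph{induced observable} of $f$ is $f^E(x):=S_{\varphi_E(x)}f(x)$. Kac's formula states that $\int_Ef^E\rd\mu=\int_Xf\rd\mu$ for $f\ge0$; in particular $\varphi_E$ is not summable. The norming sequence is
\begin{equation}\label{alpha}
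\alpha(n):=\frac{n}{\sum_{j=0}^{n-1}\mu(A_{>j})}\,.
\end{equation}

Call a block of consecutive integers a \emph{run} of $x\in X$ if $T^jx\notin E$ for all $j$ in the block. Following \cite{BS}, we set
\begin{align*}
m(N,E,x)&:=1+\text{the greatest length of a run which starts in }\{1,\dots,N+1\},\\
w(N,E,x)&:=1+\text{the greatest length of a run contained in }\{1,\dots,N-1\},\\
R_N(x)&:=\#\{0\le j\le N: T^jx\in E\}.
\end{align*}

\begin{definition}
For a sequence $(Y_n)_{n\ge1}$ of random variables, let $\psi(n)\in[0,\infty]$ be the least constant such that
\[
|\PP(B\cap C)-\PP(B)\PP(C)|\le\psi(n)\,\PP(B)\PP(C)
\]
for all $j\ge1$, $B\in\sigma(Y_1,\dots,Y_j)$ and $C\in\sigma(Y_k:k\ge j+n)$. The sequence is \emph{continued fraction mixing} if $\psi(1)<\infty$ and $\psi(n)\to0$.
\end{definition}

The \emph{trimmed sum} of non-negative numbers $y_1,\dots,y_n$ is
\begin{equation}\label{Phi}
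\Phi(y_1,\dots,y_n):=\sum_{k}y_k-\max_k y_k=\min_{i}\sum_{k\ne i}y_k .
\end{equation}
The last expression is non-decreasing in each variable, so
\begin{equation}\label{mono}
\Phi(y_1,\dots,y_{n-1})\le\Phi(y_1,\dots,y_{n-1},u)\le\Phi(y_1,\dots,y_n)\qquad\text{for }0\le u\le y_n .
\end{equation}

The next lemma is the strong law of \cite[Thm.~1.1]{AN} in the case of one deleted term, without the assumption on the rate of mixing.

\begin{lemma}\label{trim}
Let $(Y_n)$ be a stationary, continued fraction mixing sequence of non-negative random variables which are not a.s.\ zero. For $t>0$ put
\[
p(t):=\PP(Y_1>t),\qquad \ell(t):=\int_0^tp(s)\rd s=\EE\min\{Y_1,t\},\qquad \alpha(t):=\frac{t}{\ell(t)},
\]
and suppose that
\begin{equation}\label{tail}
\int_1^\infty\frac{t\,p(t)^2}{\ell(t)^2}\rd t<\infty .
\end{equation}
Then $\ell$ is slowly varying, and $\alpha(\Phi(Y_1,\dots,Y_n))\sim n$ almost surely.
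\end{lemma}

Since $1/\alpha(t)$ is the mean of $p$ over $[0,t]$, the function $\alpha$ is non-decreasing and tends to infinity. For $Y_n=\varphi_E\circ T_E^{n-1}$ it agrees with \eqref{alpha} at the integers.

We begin with summable observables.

\begin{theorem}[cf.\ {\cite[Thm.~2.3]{BS}}]\label{thm-m}
Suppose that
\begin{itemize}
\item[(i)] the sequence $(\varphi_E\circ T_E^{n-1})_{n\ge1}$ is continued fraction mixing on $(E,\mu)$;
\item[(ii)] $\displaystyle\sum_{n\ge1}\frac{n\,\mu(A_{>n})^2}{\big(\sum_{j=0}^{n-1}\mu(A_{>j})\big)^2}<\infty$.
\end{itemize}
Then every $f\in L^1(X,\mu)$ satisfies
\[
\lim_{N\to\infty}\frac{S_{N+m(N,E,x)}f(x)}{\alpha(N)}=\int_Xf\rd\mu\qquad\text{for $\mu$-a.e. }x\in X.
\]
\end{theorem}

\begin{theorem}[cf.\ {\cite[Thm.~2.4]{BS}}]\label{thm-w}
If \textup{(i)} and \textup{(ii)} hold, then every $f\in L^1(X,\mu)$ satisfies
\[
\lim_{N\to\infty}\frac{S_Nf(x)}{\alpha(N-w(N,E,x))}=\int_Xf\rd\mu\qquad\text{for $\mu$-a.e. }x\in X.
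\]
\end{theorem}

For the non-summable case, let $E_k$ be the set of points whose first visit to $E$ takes place at time $k\ge0$. Before returning to $E$, a point of $A_n$ passes through $E_0,E_{n-1},\dots,E_1$ in this order. Hence, if $g$ has the constant value $\gamma_k$ on each $E_k$, the value of $g^E$ on $A_n$ is
\begin{equation}\label{gE}
g^E(n):=\gamma_0+\dots+\gamma_{n-1}.
\end{equation}
The conditions below carry the same letters as in \cite{BS}, whose condition (c) is not needed.

\begin{theorem}[cf.\ {\cite[Thm.~2.7]{BS}}]\label{thm-G}
Assume \textup{(i)}, and let $f:X\to\R_{\ge0}$ be measurable and not summable. Suppose that $g_1,g_2:X\to\R_{\ge0}$ are constant on each $E_k$ and that, for $i=1,2$:
\begin{itemize}
\item[(a)] $g_1\le f\le g_2$ almost everywhere;
\item[(b)] $g_i^E(n)=nL_i(n)$ with $L_i$ normalised slowly varying, and $L_1(n)\sim L_2(n)$;
\item[(d)] with $\Gamma_i(y):=\min\{k\in\N:g_i^E(k)>y\}$,
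\[
\int_1^\infty\frac{y\,\mu(A_{\ge\Gamma_i(y)})^2}{\big(\int_0^y\mu(A_{\ge\Gamma_i(t)})\rd t\big)^2}\rd y<\infty ;
\]
\item[(e)] $\lambda_i(y):=\sum_{0\le k\le y}\mu(A_{\ge\Gamma_i(k)})$ is super-slowly varying with rate function $\lambda_i$, and
\[
\lambda_i(\alpha(N))\sim L_i(N)\sum_{k=0}^N\mu(A_{>k}).
\]
\end{itemize}
Put $G(n):=nL_1(n)$. Then $f^E(x_n)\sim G(n)$ for every choice of points $x_n\in A_n$ outside a fixed null set, and
\[
\lim_{N\to\infty}\frac{S_Nf(x)}{G(N)}=1\qquad\text{for $\mu$-a.e. }x\in X.
\]
\end{theorem}

\section{Discussion and an example}\label{discussion}

\subsection{The assumptions}
In \cite{BS} the return times satisfy $\psi(n)\to0$ and $\sum_{n\ge1}\psi(n)/n<\infty$. This implies (i), so the three theorems contain those of \cite{BS}. The omitted condition (c) asks that $L_i(n\tilde\xi(n))\sim L_i(n)$ whenever $\tilde\xi$ is bounded away from zero and $n\tilde\xi(n)$ lies below a certain quantile of $\varphi_E$.

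Two conventions deserve mention. The integral in (d) is printed in \cite{BS} with lower limit $0$. Its integrand equals $1/y$ near $0$, so the condition is to be understood as convergence at infinity, which is how it is used there. Also, as in \cite[(2.17)]{BS}, formula \eqref{gE} is taken as the meaning of $g^E(n)$ for every $n$, even if $A_n$ is null.

Although no rate is needed in Lemma \ref{trim}, the condition $\psi(1)<\infty$ cannot be omitted.

\begin{example}
Let $Y_n=\zeta_n+\zeta_{n+1}$, where the $\zeta_n$ are independent and $\PP(\zeta_n>t)=1/t$ for $t\ge1$. Then $\psi(2)=0$ and $p(t)\sim2/t$. So \eqref{tail} holds, and the conclusion of the lemma would read $\Phi(Y_1,\dots,Y_n)\sim2n\log n$. But $\Phi(Y_1,\dots,Y_n)\ge\min\{Y_{n-1},Y_n\}\ge\zeta_n$, and $\limsup\zeta_n/(n\log n)=\infty$ a.s.\ by the second Borel--Cantelli lemma.
\end{example}

\subsection{The proofs}
Section \ref{pf-trim} takes the place of the theorem of Aaronson and Nakada. Lemma \ref{visits} takes the place of \cite[Lemmas 4.2--4.4 and Section 4.2]{BS}, where the corresponding inequalities have the second largest return time as an error term. Section \ref{pf-G} takes the place of \cite[Lemma 2.6, Section 4.4, Lemmas B.1 and B.2]{BS}. It uses neither de Bruijn conjugates nor a classification of times according to record excursions.

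Besides Kac's formula and the first Borel--Cantelli lemma, we quote only Hopf's theorem, Kolmogorov's inequality for martingales, and the uniform convergence theorem for slowly varying functions.

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Lemma \ref{trim}}\label{pf-trim}
Let $D:=\{1,2,4,8,\dots\}$.

\smallskip
\emph{Step 1: a square summable sequence.} Put $\varepsilon(t):=\alpha(t)p(t)\le1$ and
\[
v(t):=\frac{\EE[\min\{Y_1,t\}^2]}{t\,\ell(t)}=\frac{2}{t\,\ell(t)}\int_0^ts\,p(s)\rd s .
\]
As $p$ and $\ell$ are monotone, $\varepsilon(t)\le v(t)\le\frac2t\int_0^t\varepsilon(s)\rd s$. The Cauchy--Schwarz inequality and \eqref{tail} give
\begin{equation}\label{square}
\sum_{t\in D}v(t)^2\le\sum_{t\in D}\frac4t\int_0^t\varepsilon(s)^2\rd s\le8\int_0^\infty\frac{\varepsilon(s)^2}{\max\{1,s\}}\rd s<\infty .
\end{equation}
In particular $\ell(2t)-\ell(t)\le tp(t)\le v(t)\ell(t)=o(\ell(t))$ along $D$. Being monotone, $\ell$ is therefore slowly varying.

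\smallskip
\emph{Step 2: one deviation.} Fix $\delta>0$, and choose $q$ with $\psi(q)\le\delta/2$. For $t\in D$ let
\[
W_n:=Y_1+\dots+Y_n-n\ell(t),\qquad B_k:=\Big\{\max_{n\le\alpha(t)}|W_{k+n}-W_k|>\delta t\Big\},
\]
with $W_0=0$. We claim that
\begin{equation}\label{weak}
\PP(B_0)\le(1+4q^2/\delta^2)\,v(t).
\end{equation}
Let $U_k:=\min\{Y_k,t\}$ and $\FF_k:=\sigma(Y_1,\dots,Y_k)$, with $\FF_k$ trivial for $k\le0$. Applying the definition of $\psi(q)$ to $C=\{Y_k>s\}$ and integrating over $s\in[0,t]$, we get
\[
\big|\EE[U_k\mid\FF_{k-q}]-\ell(t)\big|\le\delta\ell(t)/2\quad\text{a.s.}
\]
Over $k\le\alpha(t)$ these errors add up to at most $\delta t/2$. Along each of the $q$ residue classes modulo $q$, the variables $\Delta_k:=U_k-\EE[U_k\mid\FF_{k-q}]$, $k\le\alpha(t)$, are the increments of a martingale, and $\EE\Delta_k^2\le\EE U_k^2=t\ell(t)v(t)$. On $B_0$, either $Y_k>t$ for some $k\le\alpha(t)$, or one of these $q$ martingales exceeds $\delta t/(2q)$ in modulus. By Kolmogorov's inequality, a martingale starting at $0$ exceeds $c$ in modulus with probability at most $c^{-2}$ times the sum of the second moments of its increments. Hence
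\[
\PP(B_0)\le\alpha(t)p(t)+\frac{4q^2}{\delta^2t^2}\,\alpha(t)\,t\ell(t)v(t)=\varepsilon(t)+\frac{4q^2}{\delta^2}\,v(t),
\]
which proves \eqref{weak}.

\smallskip
\emph{Step 3: no second deviation.} Let $\nu\le\infty$ be the first $n$ with $|W_n|>\delta t$. The event $\{\nu=k\}$ lies in $\FF_k$, while $B_k$ depends only on $Y_{k+1},Y_{k+2},\dots$ and has the same probability as $B_0$. Thus
\[
\sum_{k\le\alpha(t)}\PP(\{\nu=k\}\cap B_k)\le(1+\psi(1))\,\PP(B_0)^2 .
\]
By \eqref{square} and \eqref{weak} this is summable over $t\in D$. So almost surely, for all large $t\in D$,
\[
|W_n|\le\delta t\quad\text{for }n<\nu,\qquad |W_n-W_\nu|\le\delta t\quad\text{for }\nu\le n\le\alpha(t),\qquad \ell(t)\le\delta t .
\]
It follows that $Y_k=W_k-W_{k-1}+\ell(t)\le3\delta t$ for all $k\le\alpha(t)$ other than $\nu$. Let $n\le\alpha(t)$ and $M_n:=\max_{k\le n}Y_k$. If $n<\nu$, then $|W_n-M_n|\le4\delta t$. If $n\ge\nu$, then
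\[
|W_n-M_n|\le|W_{\nu-1}|+|W_n-W_\nu|+\ell(t)+(M_n-Y_\nu)\le6\delta t .
\]
Write $\Phi_n:=\Phi(Y_1,\dots,Y_n)$, so that $W_n-M_n=\Phi_n-n\ell(t)$. Letting $\delta\to0$ along a sequence, we obtain almost surely
\[
\max_{1\le n\le\alpha(t)}|\Phi_n-n\ell(t)|=o(t)\qquad\text{as $t\to\infty$ in $D$}.
\]
For large $n$, take the least $t\in D$ with $\alpha(t)\ge n$. Then $\alpha(t)\le2\alpha(t/2)<2n$, so $t/2<n\ell(t)\le t$. Therefore $\Phi_n\sim n\ell(t)$, and eventually $t/4\le\Phi_n\le2t$. Slow variation gives $\ell(\Phi_n)\sim\ell(t)$, whence $\alpha(\Phi_n)\sim n$. \qed

\subsection{Proof of Theorems \ref{thm-m} and \ref{thm-w}}\label{pf-m}
From now on $\PP=\mu|_E$ and $Y_n:=\varphi_E\circ T_E^{n-1}$, and $p,\ell,\alpha,\Phi_n$ refer to this sequence. Put $\tau_n:=Y_1+\dots+Y_n$. For $x\in E$ we abbreviate $R=R_N(x)$, $m=m(N,E,x)$, $w=w(N,E,x)$ and $u:=N-\tau_{R-1}$. For a.e.\ $x\in E$ and all large $N$, the definitions say that
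\[
\tau_{R-1}\le N<\tau_R,\qquad m=\max\{Y_1,\dots,Y_R\},\qquad w=\max\{Y_1,\dots,Y_{R-1},u\}.
\]

\begin{lemma}\label{visits}
If \textup{(i)} and \eqref{tail} hold, then $R_{N+m}\sim\alpha(N)$ and $R_N\sim\alpha(N-w)$ a.e.\ on $E$.
\end{lemma}

\begin{proof}
Let $R':=R_{N+m}$, so that $\tau_{R'-1}\le N+m<\tau_{R'}$. By Lemma \ref{trim} and the monotonicity of $\alpha$, it suffices to show that
\[
\Phi_{R'-1}\le N<\Phi_{R'}\qquad\text{and}\qquad\Phi_{R-1}\le N-w\le\Phi_R .
\]
The second pair of inequalities is \eqref{mono}, because $N-w=\Phi(Y_1,\dots,Y_{R-1},u)$.

For the first pair, $\tau_R\le N+Y_R\le N+m$ gives $R'-1\ge R$. Hence $\Phi_{R'-1}\le\tau_{R'-1}-m\le N$. Next, deleting from $\tau_{R'}$ a term of index at most $R$ leaves at least $\tau_{R'}-m>N$, and deleting any other term leaves at least $\tau_R>N$. So $\Phi_{R'}>N$ by \eqref{Phi}.
\end{proof}

For $t\in[n,n+1)$ with $n\ge1$ we have $p(t)=\mu(A_{>n})$, $\ell(t)\ge\ell(n)$ and $t\le2n$, so (ii) implies \eqref{tail}. Hopf's theorem \cite[Thm.~2.2.5]{Aa}, applied to $f\in L^1(X,\mu)$ and the indicator of $E$, says that $S_nf/R_n\to\int_Xf\rd\mu$ a.e. Taking $n=N+m$ and $n=N$ and using Lemma \ref{visits}, we obtain both theorems for a.e.\ point of $E$.

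Almost every $x\in X$ first visits $E$, at some time $h$, in a point $x'$ for which these limits hold and whose return times are unbounded. For large $N$ the initial run of $x$ is then irrelevant: $m(N,E,x)=m(N-h,E,x')$ and $w(N,E,x)=w(N-h,E,x')$. Moreover
\begin{equation}\label{shift}
S_nf(x)=S_hf(x)+S_{n-h}f(x'),
\end{equation}
and $\alpha(s-h)\sim\alpha(s)\to\infty$ as $s\to\infty$. So the limits hold at $x$ as well. \qed

\subsection{Proof of Theorem \ref{thm-G}}\label{pf-G}
Outside a null set, (a) holds along the whole orbit, so that $g_1^E\le f^E\le g_2^E$ and $S_Ng_1\le S_Nf\le S_Ng_2$. With (b) this gives the assertion on $f^E$. It also reduces the theorem to showing that $S_Ng_i\sim NL_i(N)$ a.e.\ for $i=1,2$, and by \eqref{shift} it is enough to do so on $E$. Neither $g_i^E$ is summable, by Kac's formula for $i=2$ and then by (b) for $i=1$.

Fix $i$, let $g:=g_i$, and let $\gamma_k$ be its value on $E_k$. In the rest of the proof we write
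\[
G(t):=\int_0^t\gamma_{\lfloor s\rfloor}\rd s,\qquad L(t):=G(t)/t ,
\]
so that $L=L_i$ at the integers. By \eqref{normalised} we have $\gamma_n\sim L_i(n)$. Hence $L$ is slowly varying and the right derivative of $G$ satisfies $G'(t)\sim L(t)$.

Let $Z_n:=G(Y_n)$, $\lambda(y):=\EE\min\{Z_1,y\}$ and $a(y):=y/\lambda(y)$. The sequence $(Z_n)$ inherits stationarity and mixing from $(Y_n)$. Since $\PP(Z_1>y)=\mu(A_{\ge\Gamma_i(y)})$, condition (d) is \eqref{tail} for $(Z_n)$. By Lemma \ref{trim}, $\lambda$ is slowly varying and
\begin{equation}\label{trimZ}
a(\Phi(Z_1,\dots,Z_n))\sim n\quad\text{a.s.}
\end{equation}

\begin{lemma}\label{scales}
We have $\lambda(G(t))\sim L(t)\ell(t)$, that is $a(G(t))\sim\alpha(t)$. Moreover $(Y_n)$ satisfies \eqref{tail}.
\end{lemma}

\begin{proof}
Both $\lambda$ and $\ell$ tend to infinity, and $|\lambda-\lambda_i|\le1$. So (e) gives $\lambda(y\lambda(y))\sim\lambda(y)$ and $\lambda(\alpha(N))\sim L(N)\ell(N)$. For $y=\alpha(N)$ the second relation says that $y\lambda(y)\sim G(N)$, and the first then gives $\lambda(G(N))\sim L(N)\ell(N)$. This extends to real arguments by slow variation.

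For large $t$ the function $G$ is strictly increasing and $\PP(Z_1>G(t))=p(t)$. The substitution $y=G(t)$ thus turns the integrand of (d) into
\[
\frac{G(t)\,G'(t)\,p(t)^2}{\lambda(G(t))^2}\sim\frac{t\,p(t)^2}{\ell(t)^2}\,.\qedhere
\]
\end{proof}

In particular Lemma \ref{visits} is available. The excursion in progress at time $N$ may be much longer than $N$, but the next lemma shows that it is too short for $L$ to change.

\begin{lemma}\label{overshoot}
Almost surely, $L(s)/L(N)\to1$ as $N\to\infty$, uniformly for $N\le s\le Y_R$.
\end{lemma}

\begin{proof}
By Lemma \ref{scales} we may replace $L$ with
\[
\rho(t):=\frac{\lambda(G(t))}{\ell(t)}=\frac{\EE\, G(\min\{Y_1,t\})}{\ell(t)}=\frac1{\ell(t)}\int_0^tG'(s)p(s)\rd s .
\]
Almost everywhere $(\log\rho)'=(G'/\rho-1)\,p/\ell$. Since $G'\sim L\sim\rho$, we get $|(\log\rho)'|\le p/\ell$ for large $t$. Now define
\[
V_k:=\int_1^{Y_k}\mathbf 1_{\{k\le2\alpha(t)\}}\,\frac{p(t)}{\ell(t)}\rd t,
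\qquad\text{so that}\qquad
\sum_{k\ge1}\EE V_k\le\int_1^\infty2\alpha(t)\,\frac{p(t)^2}{\ell(t)}\rd t<\infty
\]
by \eqref{tail}. Thus $V_k\to0$ a.s. For large $N$, Lemma \ref{visits} gives $R\le2\alpha(t)$ for all $t\ge N$. Hence $|\log\rho(s)-\log\rho(N)|\le V_R$ for $N\le s\le Y_R$, and $V_R\to0$.
\end{proof}

To finish, fix a typical $x\in E$ and cut the times $0,\dots,N-1$ at the visits to $E$. The pieces have lengths $(y_1,\dots,y_R)=(Y_1,\dots,Y_{R-1},u)$, the largest of which is $w$. Let $z_k$ be the sum of $g$ over the $k$-th piece. Then $z_k=Z_k$ for $k<R$, $0\le z_R\le Z_R$, and
\begin{equation}\label{split}
S_Ng(x)=\Phi(z_1,\dots,z_R)+\max_kz_k .
\end{equation}

Each $z_k$ is a sum of $y_k\le N$ values $\gamma_j$ with distinct indices $j<\max\{N,Y_R\}$. So for all $k\le R$
\[
|z_k-y_kL(N)|\le e_N:=\sum_{j<N}|\gamma_j-L(N)|+N\max_{N\le j<Y_R}|\gamma_j-L(N)| ,
\]
where an empty maximum is $0$. We claim that $e_N=o(G(N))$. For the second term this follows from $\gamma_j\sim L(j)$ and Lemma \ref{overshoot}. In the sum, given $\delta\in(0,1)$, the indices $j\ge\delta N$ contribute $o(G(N))$ by the uniform convergence theorem. The others contribute at most $G(\lceil\delta N\rceil)+\lceil\delta N\rceil L(N)\sim2\delta G(N)$. This proves the claim, and therefore
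\begin{equation}\label{max}
\max_kz_k=wL(N)+o(G(N)).
\end{equation}

On the other hand, \eqref{mono}, \eqref{trimZ} and Lemmas \ref{visits} and \ref{scales} give
\[
a(\Phi(z_1,\dots,z_R))\sim R\sim\alpha(N-w)\sim a(G(N-w)).
\]
Since $a$ is non-decreasing and $a(cy)\sim c\,a(y)$ for every $c>0$, this forces $\Phi(z_1,\dots,z_R)\sim G(N-w)$. Also $|G(N-w)-(N-w)L(N)|\le e_N$, because $G(N-w)=\sum_{j<N-w}\gamma_j$. Hence
\begin{equation}\label{rest}
\Phi(z_1,\dots,z_R)=(N-w)L(N)+o(G(N)).
\end{equation}
Inserting \eqref{max} and \eqref{rest} in \eqref{split}, we obtain $S_Ng(x)\sim NL(N)$. \qed

\appendix

\section{Slowly varying functions}\label{svf}

We refer to \cite{BGT} for this material. An eventually positive measurable function $L$ is \emph{slowly varying} if $L(ct)/L(t)\to1$ as $t\to\infty$ for each $c>0$. By the uniform convergence theorem \cite[Thm.~1.2.1]{BGT}, the limit is uniform for $c$ in compact subsets of $(0,\infty)$. In particular $s\sim t\to\infty$ implies $L(s)\sim L(t)$.

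The function $L$ is \emph{normalised} if $L(t)=C\exp\int_\kappa^t\eta(s)s^{-1}\rd s$ with $C>0$ and $\eta(s)\to0$. In that case $L(n+1)/L(n)=1+o(1/n)$, and so
\begin{equation}\label{normalised}
(n+1)L(n+1)-nL(n)\sim L(n).
\end{equation}

Finally, $L$ is \emph{super-slowly varying with rate function $h$} if $L(t\,h(t)^\theta)/L(t)\to1$ uniformly for $\theta\in[0,1]$. Only $\theta=1$ is used above.

\end{document}
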